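\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[K-instability by divisibility]{K-instability of the quintic del Pezzo fourfold and fivefold by divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\begin{abstract}
We give a short proof of K.~Fujita's theorem that the del Pezzo manifolds of degree five and dimension four or five are K-unstable. A $\Gm$-action shows that K-semistability would force $3$ to divide $100$ in the first case, and $4$ to divide $150$ in the second.
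\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

A \emph{Fano manifold} is a smooth complex projective variety $X$ whose anticanonical divisor is ample. K-semistability of $(X,-K_X)$, recalled in Section \ref{prelim_section}, is necessary for the existence of a K\"ahler-Einstein metric. Odaka and Okada \cite[Conjecture 5.1]{OO} expected it to hold whenever $X$ has Picard number one. K.~Fujita found the following counterexamples, and the purpose of this article is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{KF}}]\label{mainthm}
For $n\in\{4,5\}$ and for every $n$-dimensional del Pezzo manifold $X$ of degree five, the pair $(X,-K_X)$ is K-unstable.
\end{thm}

\begin{remark}\label{earlier_rmk}
The closest earlier works are the following.
\begin{enumerate}
\item
The proof in \cite{KF} blows up a special plane in $X$. It uses the second contraction of the blowup, finite generation and the geography of ample models to build a semi test configuration and to express its Donaldson-Futaki invariant by integrals. These are evaluated from the Chern classes of the normal bundle of the plane.
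\item
The automorphism groups of these manifolds were described by Piontkowski and Van de Ven \cite{PV}, so the action we use is known. Liu and Wang \cite{LW} relate Fujita's blowup to a $\Gm$-action. They also compute the $\delta$-invariants and prove that K\"ahler-Ricci solitons exist.
\item
Once an action is given, its Futaki invariant can be evaluated by general formulas. That of Arezzo and Della Vedova \cite[\S 4]{ADV} for complete intersections, proved with the Koszul complex and the equivariant Riemann-Roch theorem, applies to both manifolds. Delcroix's barycenter formula \cite[Theorem C]{Del} applies to the fivefold, which is horospherical \cite{Pas}.
\end{enumerate}
\end{remark}

Our observation is that the invariant need not be evaluated, because a congruence already prevents it from vanishing. Suppose that $-K_X\sim\iota L$ and that $\Gm$ acts on $(X,L)$. Let $a$ be the sum of the tangent weights at one fixed point. In Section \ref{product_section} we show, with the ordinary Riemann-Roch theorem, that K-semistability implies
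\[
\iota\ \text{ divides }\ (n+1)\,a\,(L^{\cdot n}).
\]
In Section \ref{proof_section} we write down an action for which $(\iota,a,(L^{\cdot n}))=(n-1,n,5)$, and the theorem follows. No birational geometry is used, and no volume, integral or total weight on a space of sections is computed. The principle that a one-parameter group of automorphisms gives an obstruction is Futaki's \cite{Fut}. We have not seen the divisibility condition used before to detect K-instability.

We work over $\C$ and pass freely between line bundles and divisor classes. We write $\C_j$ for the one-dimensional representation of $\Gm$ of weight $j$. The \emph{total weight} of a representation is the sum of its weights, counted with multiplicity. The group $\Gm$ acts on the sections of a linearized line bundle by $(t\cdot s)(x)=t\cdot s(t^{-1}x)$.

\section{Preliminaries}\label{prelim_section}

\subsection{K-stability}

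\begin{definition}[\cite{Don}]\label{K_dfn}
Let $X$ be an $n$-dimensional Fano manifold and let $r\in\Z_{>0}$.
\begin{enumerate}
\item
A \emph{test configuration} of $(X,-rK_X)$ consists of a flat projective morphism $\sX\to\A^1$, a relatively ample line bundle $\sL$, and a $\Gm$-action on $(\sX,\sL)$ covering the standard action on $\A^1$, such that the fiber over $1$ is $(X,-rK_X)$.
\item
For $k\gg0$, write the dimension and the total weight of $H^0(\sX_0,\sL^{\otimes k}|_{\sX_0})$ as
\begin{align*}
h(k)&=h_nk^n+h_{n-1}k^{n-1}+O(k^{n-2}),\\
w(k)&=w_{n+1}k^{n+1}+w_nk^n+O(k^{n-1}).
\end{align*}
The \emph{Donaldson-Futaki invariant} is
\[
\DF(\sX,\sL):=h_{n-1}w_{n+1}-h_nw_n.
\]
\item
We call $(X,-K_X)$ \emph{K-unstable} if $\DF(\sX,\sL)<0$ for some $r$ and some test configuration, and \emph{K-semistable} otherwise.
\end{enumerate}
\end{definition}

\begin{remark}
The definition in \cite{KF} is Odaka's equivalent reformulation of this one. By \cite[Corollary 3.11 (i)]{Od}, a test configuration with negative invariant exists if and only if the blowup of some flag ideal on $X\times\A^1$ gives a semi test configuration with negative invariant.
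\end{remark}

\subsection{Del Pezzo manifolds of degree five}

An $n$-dimensional Fano manifold $X$ is a \emph{del Pezzo manifold of degree five} if $-K_X\sim(n-1)L$ for an ample divisor $L$ with $(L^{\cdot n})=5$. The six-dimensional example is the Grassmannian $\Gr(2,5)$ with its Pl\"ucker polarization. From the classification we take only the following fact, which lets us work with explicit equations.

\begin{thm}[T.~Fujita \cite{TF}]\label{dP_thm}
For each $n\in\{4,5\}$, there is only one $n$-dimensional del Pezzo manifold of degree five, up to isomorphism.
\end{thm}

\section{Product test configurations via $\Gm$-actions}\label{product_section}

The setting of this section is as follows.

\begin{assumption}\label{assump}
Let $X$ be an $n$-dimensional Fano manifold with a $\Gm$-action $\lambda$. Let $L$ be a $\Gm$-linearized line bundle such that $-K_X\sim\iota L$ for some $\iota\in\Z_{>0}$; this equivalence need not respect the action. Let $p\in X$ be a fixed point, and let $a\in\Z$ be the total weight of $T_pX$.
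\end{assumption}

We always linearize $-K_X=\det T_X$ by the differential of the action. The diagonal action makes $X\times\A^1$ a test configuration of $(X,-K_X)$, for which $h(k)$ and $w(k)$ are the dimension and the total weight of $H^0(X,-kK_X)$. Denote its invariant by $\DF(\lambda)$. Inverting the action changes the sign of every weight, so $\DF(\lambda^{-1})=-\DF(\lambda)$. Therefore
\begin{equation}\label{vanish_eq}
(X,-K_X)\text{ is K-semistable}\quad\Longrightarrow\quad\DF(\lambda)=0.
\end{equation}

\subsection{Construction of a bundle over $\pr^1$}

For a variety $Z$ with a $\Gm$-action, put
\[
Z':=\bigl(Z\times(\A^2\setminus\{0\})\bigr)/\Gm,\qquad t\cdot(z,u)=(tz,tu).
\]
This is a bundle over $\pr^1$ with fiber $Z$, trivial over the two standard affine charts. The construction commutes with direct sums and tensor products of representations, and $(\C_j)'=\sO_{\pr^1}(j)$.

In particular, we obtain a smooth projective $(n+1)$-fold $X'$ with a morphism $f\colon X'\to\pr^1$. Let $F$ be a fiber and set $D:=-K_{X'/\pr^1}$. A linearized line bundle $M$ on $X$ gives a line bundle $M'$ on $X'$, compatibly with tensor products. By construction,
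\[
M'|_F\simeq M,\qquad f_*M'=H^0(X,M)',\qquad(\det T_X)'=\sO_{X'}(D).
\]

\subsection{The Donaldson-Futaki invariant modulo the index}

The next lemma is well known. It is a special case of the formula of Wang \cite{Wang} and Odaka \cite{Od}, and its analytic form is due to Futaki and Morita \cite{FM}. We include the proof.

\begin{lemma}\label{DF_lem}
We have
\[
\DF(\lambda)=-\frac{((-K_X)^{\cdot n})}{2\cdot n!\,(n+1)!}\,(D^{\cdot n+1}).
\]
\end{lemma}

\begin{proof}
The bundle $f_*\sO_{X'}(kD)=H^0(X,-kK_X)'$ has one summand $\sO_{\pr^1}(j)$ for each weight $j$ of $H^0(X,-kK_X)$. For $k\gg0$ the higher direct images vanish, and hence $\chi(X',kD)=w(k)+h(k)$. Since $-K_{X'}\sim D+2F$, the Riemann-Roch theorem on $X'$ gives
\[
w(k)+h(k)=\frac{(D^{\cdot n+1})}{(n+1)!}k^{n+1}
+\frac{(D^{\cdot n}\cdot(D+2F))}{2\cdot n!}k^n+O(k^{n-1}).
\]
On $X$ it gives $h_n=((-K_X)^{\cdot n})/n!=(D^{\cdot n}\cdot F)/n!$ and $h_{n-1}=\frac n2h_n$. Subtracting $h(k)$, we find $w_{n+1}=(D^{\cdot n+1})/(n+1)!$ and $w_n=\frac{n+1}2w_{n+1}$. Thus $\DF(\lambda)=-\frac12h_nw_{n+1}$, as claimed.
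\end{proof}

\begin{thm}\label{div_thm}
In the situation of Assumption \ref{assump}, if $(X,-K_X)$ is K-semistable, then $\iota$ divides $(n+1)\,a\,(L^{\cdot n})$.
\end{thm}

\begin{proof}
Twist the linearization of $L$ by a character so that its fiber at $p$ has weight $0$. The line bundle $\det T_X\otimes L^{\otimes(-\iota)}$ is trivial. A nowhere vanishing section spans its space of global sections, and so is an eigenvector of $\Gm$. Hence this bundle is equivariantly isomorphic to $X\times\C_j$ for some $j$, and the fiber at $p$ shows that $j=a$. Passing to $X'$, we get
\[
D\sim\iota L'+aF.
\]
Since $F^{\cdot2}=0$, it follows that
\begin{equation}\label{key_eq}
(D^{\cdot n+1})=\iota^n\Bigl(\iota\,((L')^{\cdot n+1})+(n+1)\,a\,(L^{\cdot n})\Bigr).
\end{equation}
The left-hand side vanishes by \eqref{vanish_eq} and Lemma \ref{DF_lem}. As $((L')^{\cdot n+1})$ is an integer, the assertion follows.
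\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

Let $x_1,x_2,y_1,y_2,y_3$ be coordinates on $\C^5$. Alternating bilinear forms on $\C^5$ are sections of the Pl\"ucker line bundle $\sO(1)$ on $\Gr(2,5)$. Set
\[
\omega_1:=x_1\wedge y_1+x_2\wedge y_2,\qquad
\omega_2:=x_1\wedge y_2+x_2\wedge y_3.
\]
Define $X\subset\Gr(2,5)$ by $\omega_1=0$ if $n=5$, and by $\omega_1=\omega_2=0$ if $n=4$. Put $L:=\sO(1)|_X$.

We first check that $X$ is the manifold in Theorem \ref{mainthm}. For $(\alpha,\beta)\neq(0,0)$, the form
\[
\omega:=\alpha\omega_1+\beta\omega_2
=x_1\wedge(\alpha y_1+\beta y_2)+x_2\wedge(\alpha y_2+\beta y_3)
\]
has rank four, so its kernel is one-dimensional. Suppose that $\omega$ vanishes at $P=\langle v_1,v_2\rangle\in\Gr(2,5)$. Its differential there is
\[
\Hom(P,\C^5/P)\ni\varphi\longmapsto\omega(\varphi v_1,v_2)+\omega(v_1,\varphi v_2),
\]
which is nonzero because $P\not\subset\ker\omega$. Thus the equations of $X$ have independent differentials everywhere on $X$, and $X$ is smooth of dimension $n$. It is connected, being a positive-dimensional complete intersection of ample divisors. Moreover $(L^{\cdot n})=5$, and $-K_X\sim(n-1)L$ by adjunction. By Theorem \ref{dP_thm}, it suffices to treat this $X$.

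Let $\Gm$ act on $\C^5$ by $t\cdot(x,y)=(x,ty)$. This rescales each $\omega_i$, and so induces an action $\lambda$ on $(X,L)$. The subspace $p:=\{y_1=y_2=y_3=0\}$ is a fixed point of $X$. The graphs $\{y=\varphi(x)\}$ with $\varphi\in\Hom(\C^2,\C^3)$ form a chart of $\Gr(2,5)$ centered at $p$, on which the action is $\varphi\mapsto t\varphi$. Hence every weight of $T_pX$ equals $1$, and $a=n$.

If $(X,-K_X)$ were K-semistable, then $n-1$ would divide $5n(n+1)$ by Theorem \ref{div_thm}. For $n=4$ this says that $3$ divides $100$, and for $n=5$ that $4$ divides $150$. Both statements are false, which proves Theorem \ref{mainthm}. \qed

\begin{remark}
The value of $\DF(\lambda)$ is not needed above, but it can be recovered and compared with \cite{KF}. Put $H:=\sO(1)'$ on $\Gr(2,5)'$. The Grassmannian is K\"ahler-Einstein, hence K-semistable, so \eqref{key_eq} with $\iota=5$ and $a=6$ gives $(H^{\cdot7})=-42$. Each $\omega_i$ has weight $-1$, so $X'$ is cut out by $6-n$ members of $|H+F|$. Thus $((L')^{\cdot n+1})=-42+5(6-n)$, and \eqref{key_eq} yields
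\[
(D^{\cdot n+1})=2(6-n)(n-1)^n.
\]
For $n=4,5$, the number $-(D^{\cdot n+1})/(n+1)$ agrees with the invariant $\eta(S)$ computed in \cite[\S 4]{KF}.
\end{remark}

\begin{remark}
The relation $D\sim\iota L'+aF$ has a symplectic counterpart in the theory of Polterovich's mixed action-Maslov invariant of Hamiltonian loops. Shelukhin \cite{She} identifies that invariant with the Futaki invariant up to a constant factor. He also uses the integrality of the Maslov index to study Hamiltonian loops on $\pr^n$.
\end{remark}

\end{document}
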